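\documentclass[12pt]{amsart}

\title{Noether normalization for local rings essentially of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=2.5cm]{geometry}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{con}[defi]{Construction}
\newtheorem{rem}[defi]{Remark}

\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
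\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\zar}{\mathrm{zar}}
\newcommand{\hensel}{\cite[\href{https://stacks.math.columbia.edu/tag/04GG}{Lemma 04GG}]{stacks}}

\begin{document}

\begin{abstract}
We prove that a local domain is a finite module over a regular local subring if it is essentially of finite type over a Henselian discrete valuation ring, or if it is normal and essentially of finite type over $\ZZ$. No completion or \'etale extension of the ring is needed. More generally, we construct a relative Noether normalization for every local homomorphism essentially of finite type whose source is Noetherian and Henselian.

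We also show that the statement fails for the two other standard classes of excellent rings. There are two-dimensional normal local domains, one essentially of finite type over $\CC[[a,b]]$ and one $F$-finite, that are not finite over any regular subring.
\end{abstract}

\maketitle

\section{Introduction}
A finitely generated algebra over a field is finite over a polynomial ring, and a complete local domain is finite over a power series ring with coefficients in a field or a discrete valuation ring \cite{Coh46}. These theorems of Noether and Cohen make norms, traces and discriminants available for singular rings. They also turn the Cohen--Macaulay property into freeness and multiplicities into ranks.

The local rings of algebraic and arithmetic schemes are covered by neither theorem. A system of parameters defines a map to affine space which is quasi-finite at the given point, but the fiber usually contains other points, and then the map of local rings is not finite. The customary remedy is to complete or to Henselize. The \emph{local normalization problem} asks whether this can be avoided: is the local ring itself finite over a regular subring? Its relative form asks for a factorization of a local homomorphism into a localized polynomial extension followed by a finite map of relative dimension zero; see \cite[Section 10.6]{Kol23} for a discussion of Noether normalization for morphisms.

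For local rings of varieties the problem was treated by Kurano \cite{Kur92}; see also \cite{AK07}. We have not been able to compare our argument with his, and we claim no novelty for the existence of a normalization over a field. Over arithmetic bases, the closest results known to us concern either valuations on function fields in one variable, in the work of Green, Matignon and Pop \cite{GMP90,GMP95}, or finite maps from a projective scheme to projective space \cite{GLL15,CMPT17}. The latter do not make a given point the only point of its fiber.

Our main result solves the problem over Henselian and over arithmetic bases, in every dimension and at every point. It combines Theorems \ref{henselthm} and \ref{ariththm} with their corollaries.

\begin{thm}
\label{introthm}
Let $(B,\fn)\to R$ be a local homomorphism of Noetherian local rings which is essentially of finite type. Let $d=\dim R/\fn R$, and let $r$ be the transcendence degree of the residue field extension. Assume that either
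\begin{enumerate}
\item $B$ is Henselian, or
\item $B$ is the local ring of a number field $K$ at a finite place, $R$ is a domain containing $B$, and $K$ is algebraically closed in $\Frac(R)$.
\end{enumerate}
Then there is a commutative diagram
\[
\begin{tikzcd}[column sep=small]
 & {B[Y_1,\dots,Y_r,T_1,\dots,T_d]_{(\fn,T_1,\dots,T_d)}} \arrow[rd, "\psi"] & \\
B \arrow[ru] \arrow[rr] & & R
\end{tikzcd}
\]
with $\psi$ finite. In particular, a local domain is finite over a regular local subring if it is essentially of finite type over a Henselian discrete valuation ring, or if it is normal and essentially of finite type over $\ZZ$.
\end{thm}

In case (1), any system of parameters of $R/\fn R$ can serve as the images of the $T_i$, once its members are raised to powers and multiplied by units. If $R$ is a domain, flat and generically separable over $B$, then $\psi$ can be chosen generically \'etale. This is an uncompleted form of the Cohen--Gabber theorem \cite[Expos\'e IV]{ILO14}.

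Theorems about algebras essentially of finite type over a field or over $\ZZ$ often extend to algebras essentially of finite type over a complete local ring, and to Noetherian $F$-finite rings. Rings in both classes are quotients of regular rings, by \cite{Coh46} and \cite[Remark 13.6]{Gab04}. For both, the local normalization problem has a negative answer; see Theorems \ref{completeex} and \ref{ffiniteex}.

\begin{thm}
\label{introex}
Each of the following classes contains a two-dimensional normal local domain that is not finite over any regular subring:
\begin{enumerate}
\item algebras essentially of finite type over $\CC[[a,b]]$;
\item Noetherian $F$-finite $\FF_p$-algebras, for any prime $p$.
\end{enumerate}
\end{thm}

\subsection*{Notation and Conventions}
Rings are commutative with identity. An algebra is \emph{essentially of finite type} if it is a localization of a finitely generated algebra, and \emph{finite} if it is finitely generated as a module. An $\FF_p$-algebra is \emph{$F$-finite} if its Frobenius map is finite.

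For a ring $B$, we write $B[T_1,\dots,T_n]^{\zar}$ for the localization of the polynomial ring at the multiplicative set $1+(T_1,\dots,T_n)$. If $(B,\fn)$ is local, this is the localization at the maximal ideal $(\fn,T_1,\dots,T_n)$. Variables can be adjoined one at a time:
\[
\bigl(B[T_1,\dots,T_{n-1}]^{\zar}\bigr)[T_n]^{\zar}=B[T_1,\dots,T_n]^{\zar}.
\]

\subsection*{Outline}
Section 2 contains a finiteness criterion that holds over every Noetherian ring; see Theorem \ref{nakayama}.

In Section 3 we apply it over a Henselian base and prove the first case of Theorem \ref{introthm}.

In Section 4 we verify the criterion over number rings, using a theorem of Moret-Bailly. This gives the second case.

Section 5 is devoted to the two examples of Theorem \ref{introex}.

\section{Normalizing sequences}
Suppose that a $B$-algebra $R$ is complete along an ideal $(z_1,\dots,z_n)$ and that $R/(z_1,\dots,z_n)$ is finite over $B$. By the complete form of Nakayama's lemma, $R$ is finite over $B[[T_1,\dots,T_n]]$. The purpose of this section is to find a substitute for this fact when $R$ is essentially of finite type.

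\begin{defi}
Let $R$ be a $B$-algebra. A sequence $t_1,\dots,t_n$ in the Jacobson radical of $R$ is \emph{normalizing over $B$} if the homomorphism
\[
B[T_1,\dots,T_n]^{\zar}\longrightarrow R,\qquad T_i\longmapsto t_i,
\]
is finite.
\end{defi}

The quotient of $R$ by a normalizing sequence is finite over $B$. The converse fails, already in dimension one.

\begin{ex}
\label{unitsneeded}
Let $k$ be a field, $R=k[x]_{(x)}$ and $z=x+x^2$. Then $R/zR=k$. However, $1/(1+x)$ has a pole at a zero of $z$, so it is not integral over $k[z]_{(z)}$. Hence no power of $z$ is normalizing.
\end{ex}

We shall correct $z$ by a unit that cancels its other zeros. The unit comes from the following well-known lemma, whose argument goes back to Zariski \cite{Zar62}; see also \cite{Fuj83} and \cite[Section 6.7]{BLR90}. We give the proof because the section is allowed to be a zero divisor.

\begin{lem}
\label{zariski}
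Let $X$ be a proper scheme over a Noetherian ring $B$. Let $M$ be a line bundle on $X$, and let $s$ be a section of $M$ whose zero scheme $Z$ is affine. Then $H^0(X,M^a)\to H^0(Z,M^a|_Z)$ is surjective for all $a\gg0$.
\end{lem}
\begin{proof}
Let $I$ be the ideal sheaf of $Z$. Multiplication by $s$ factors as a surjection $M^{a-1}\to IM^a$ followed by the inclusion $IM^a\to M^a$. The kernel of the first map and the cokernel of the second are coherent $\cO_Z$-modules, so they have no higher cohomology. Thus, in
\[
H^1(X,M^{a-1})\longrightarrow H^1(X,IM^a)\longrightarrow H^1(X,M^a),
\]
the first map is bijective and the second is surjective. A sequence of surjections of finite $B$-modules is eventually bijective. Hence the second map is injective for $a\gg0$, and the long exact cohomology sequence gives the claim.
\end{proof}

\begin{prop}
\label{onestep}
Let $R$ be essentially of finite type over a Noetherian ring $B$. Let $z$ be an element of the Jacobson radical of $R$ such that $R/zR$ is finite over $B$.
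\begin{enumerate}
\item There are a unit $e\in R$ and an integer $a\ge1$ such that $t=ez^a$ is normalizing over $B$.
\item Suppose that $R$ is a domain with fraction field $L$, that $z\neq0$, and that $\Omega_{L/B}\neq0$. Then one can arrange that $dt\neq0$ in $\Omega_{L/B}$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $R=\Sigma^{-1}P$, where $P\subset R$ is a finitely generated $B$-algebra containing $z$. Since $R/zR$ is finitely generated over $B$, the map $P/zP\to R/zR$ becomes surjective after inverting one element of $\Sigma$ in $P$. Its kernel is killed by another element of $\Sigma$, so we may assume that $P/zP=R/zR$. An element of $P$ is then a unit in $R$ if and only if it is a unit in $P/zP$. With $Z=\spec(P/zP)$, this gives
\begin{equation}
\label{germs}
R=\varinjlim_{U\supset Z}\Gamma(U,\cO_U),
\end{equation}
where $U$ runs through the open neighborhoods of $Z$ in $\spec(P)$.

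Let $X$ be a projective $B$-scheme containing $\spec(P)$ as an open subscheme. As $Z$ is finite over $B$, it is closed in $X$. Glue the trivial line bundles on $\spec(P)$ and on $X\setminus Z$ by means of $z$. This produces a line bundle $M$ with a section $s$, equal to $z$ on $\spec(P)$ and to $1$ on $X\setminus Z$. Its zero scheme is $Z$. By Lemma \ref{zariski}, there are $a\ge1$ and $s'\in H^0(X,M^a)$ restricting to $1$ on $Z$.

The sections $s^a$ and $s'$ have no common zero, so they define a proper morphism $X\to\PP^1_B$. Let $X'$ be the locus where $s'$ does not vanish. The function $t=s^a/s'$ is then a proper morphism $X'\to\Aff^1_B$, and its zero set is $Z$. In particular $P'=\Gamma(X',\cO_{X'})$ is finite over $B[T]$, with $T$ acting as $t$.

If $U\subset X'$ is an open neighborhood of $Z$, the image of $X'\setminus U$ is a closed subset of $\Aff^1_B$ disjoint from $V(T)$. It therefore lies in $V(f)$ for some $f\in1+(T)$. Hence the open sets $X'_{f(t)}$ are cofinal among the neighborhoods of $Z$, and \eqref{germs} becomes
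\[
R=\varinjlim_{f\in1+(T)}P'_{f(t)}=P'\otimes_{B[T]}B[T]^{\zar}.
\]
So $t$ is normalizing. In $R$ we have $t=ez^a$ with $e=1/s'$, which proves (1).

For (2), suppose that $dt=0$. Since $R$ is a localization of $P'$, there is $\gamma\in P'$ with $d\gamma\neq0$ in $\Omega_{L/B}$. For $N\gg0$, the section $\gamma\,(s')^{N-1}$ extends to a global section $\tilde\gamma$ of $M^{a(N-1)}$. The section $(s')^N+s^a\tilde\gamma$ of $M^{aN}$ restricts to $1$ on $Z$, so we may use it in place of $s'$. The resulting normalizing element is $t'=t^N/(1+t\gamma)$, and
\[
dt'=-t^{N+1}(1+t\gamma)^{-2}\,d\gamma\neq0. \qedhere
\]
\end{proof}

Because the proposition allows an arbitrary Noetherian base, it can be iterated.

\begin{thm}
\label{nakayama}
Let $R$ be essentially of finite type over a Noetherian ring $B$. Let $z_1,\dots,z_n$ be elements of the Jacobson radical of $R$ such that $R/(z_1,\dots,z_n)$ is finite over $B$.
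\begin{enumerate}
\item There are units $e_i\in R$ and integers $a_i\ge1$ such that the elements $t_i=e_iz_i^{a_i}$ form a normalizing sequence over $B$.
\item Suppose that $R$ is a domain with fraction field $L$, that all $z_i$ are nonzero, and that $\dim_L\Omega_{L/B}\le n$. Then one can arrange that $dt_1,\dots,dt_n$ span $\Omega_{L/B}$.
\end{enumerate}
\end{thm}
\begin{proof}
We prove (1) by induction on $n$, the case $n=0$ being trivial. Apply the induction hypothesis to $R/z_nR$ and $z_1,\dots,z_{n-1}$. Units of $R/z_nR$ lift to units of $R$. We thus obtain elements $t_i=e_iz_i^{a_i}\in R$, for $i<n$, which make $R$ an algebra over the Noetherian ring $B'=B[T_1,\dots,T_{n-1}]^{\zar}$ in such a way that $R/z_nR$ is finite over $B'$. The ring $R$ is essentially of finite type over $B'$. By Proposition \ref{onestep}, some $t_n=e_nz_n^{a_n}$ is normalizing over $B'$. Then $t_1,\dots,t_n$ is normalizing over $B$.

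For (2), choose a sequence as in (1) for which the span of the $dt_i$ has the largest possible dimension. Suppose that this span is not all of $\Omega_{L/B}$. Then the $dt_i$ are linearly dependent, and after renumbering, $dt_n$ lies in the span of the others. With $B'$ as above, we have
\[
\Omega_{L/B'}=\Omega_{L/B}/\langle dt_1,\dots,dt_{n-1}\rangle\neq0.
\]
Moreover, $R/z_nR$ is a quotient of $R/t_nR$, so it is finite over $B'$. Proposition \ref{onestep} (2) lets us replace $t_n$ by an element of the same form whose differential is nonzero in $\Omega_{L/B'}$. This contradicts maximality.
\end{proof}

\begin{rem}
The units are needed by Example \ref{unitsneeded}, and so are the exponents. Indeed, let $z_1,\dots,z_n$ be a regular system of parameters at a smooth $k$-point of a variety over a field $k$. If all $a_i$ were equal to $1$, the finite map $k[T_1,\dots,T_n]^{\zar}\to R$ would be surjective by Nakayama's lemma. The variety would then be rational.
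\end{rem}

\section{The normalization over Henselian rings}
We now prove the first case of Theorem \ref{introthm}. In this section, $(B,\fn,k)\to(R,\fm)$ is a local homomorphism of Noetherian local rings which is essentially of finite type. We put $d=\dim R/\fn R$, and we let $r$ be the transcendence degree of $R/\fm$ over $k$.

\begin{defi}
A \emph{Noether normalization of $R$ over $B$} is a finite homomorphism of $B$-algebras
\[
B_{r,d}\coloneqq B[Y_1,\dots,Y_r,T_1,\dots,T_d]_{(\fn,T_1,\dots,T_d)}\longrightarrow R.
\]
\end{defi}

\begin{rem}
\label{injective}
If $B$ is a domain and $R$ is flat over $B$, then $B_{r,d}$ is a domain of dimension $\dim B+d=\dim R$. In this case every Noether normalization is injective. If $B$ is regular, so is $B_{r,d}$.
\end{rem}

The next lemma reduces the problem to the case $r=0$. It makes no assumption on $B$, and we use it again in Section 4.

\begin{lem}
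\label{closedpoint}
Let $z_1,\dots,z_d\in\fm$ be a system of parameters of $R/\fn R$. There are a local ring $R_1$, essentially of finite type over $B$ and with residue field finite over $k$, a prime $\fq\subset R_1$ with $R=(R_1)_{\fq}$, and elements $z_1,\dots,z_{d+r}\in R_1$, the first $d$ of which map to the given ones, such that:
\begin{enumerate}
\item $z_1,\dots,z_{d+r}$ is a system of parameters of $R_1/\fn R_1$.
\item Let $t_1,\dots,t_{d+r}\in R_1$ be normalizing over $B$, with each $t_i$ congruent modulo $\fn R_1$ to a unit times a positive power of $z_i$. Then $T_i\mapsto t_i$, $Y_j\mapsto t_{d+j}$ defines a Noether normalization of $R$.
\item If $R$ is a domain, then so is $R_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $R=P_{\fq}$, where $P\subset R$ is a finitely generated $B$-algebra containing the $z_i$. The prime $\fq$ is minimal over $(\fn,z_1,\dots,z_d)P$. After inverting an element of $P\setminus\fq$, we may assume that it is the radical of this ideal. Let $R_1$ be the localization of $P$ at a maximal ideal containing $\fq$, and write $\fq$ also for $\fq R_1$. Then (3) is clear.

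As $P/\fq$ is an $r$-dimensional domain of finite type over $k$, the ring $R_1/\fq$ has dimension $r$ and its residue field is finite over $k$. Let $z_{d+1},\dots,z_{d+r}$ lift a system of parameters of $R_1/\fq$. Since $\dim R_1/\fn R_1\ge d+r$, we obtain (1).

In (2), the ring $R_1$ is finite over $A=B[Y_1,\dots,Y_r,T_1,\dots,T_d]^{\zar}$. Let $\fp=(\fn,T_1,\dots,T_d)\subset A$. The radical of $\fp R_1$ is $\fq$. The map $A/\fp\to R_1/\fq$ is a finite map of $r$-dimensional domains, so it is injective. By incomparability, $\fq$ is the only prime of $R_1$ over $\fp$. The finite $A_{\fp}$-algebra $R_1\otimes_AA_{\fp}$ is therefore local and equal to $R$, and $A_{\fp}=B_{r,d}$.
\end{proof}

\begin{thm}
\label{henselthm}
Assume that $B$ is Henselian, and let $z_1,\dots,z_d\in\fm$ be a system of parameters of $R/\fn R$. Then $R$ has a Noether normalization over $B$ which sends each $T_i$ to a unit times a positive power of $z_i$.

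If, in addition, $R$ is a domain, flat over $B$, and $\Frac(R)$ is separable over $\Frac(B)$, then the normalization can be chosen so that $\Frac(R)$ is separable over $\Frac(B_{r,d})$.
\end{thm}
\begin{proof}
Take $R_1$ and $z_1,\dots,z_{d+r}$ as in Lemma \ref{closedpoint}. The ring $R_1/(z_1,\dots,z_{d+r})$ is the localization of a finitely generated $B$-algebra at an isolated point of the closed fiber. Since $B$ is Henselian, it is finite over $B$ by \hensel. Theorem \ref{nakayama} (1) and Lemma \ref{closedpoint} (2) now give the first assertion.

Under the additional hypotheses, Remark \ref{injective} shows that $L=\Frac(R)$ has transcendence degree $d+r$ over $\Frac(B)$. Hence $\dim_L\Omega_{L/B}=d+r$. Theorem \ref{nakayama} (2) provides a normalization with $\Omega_{L/B_{r,d}}=0$, which is the required separability.
\end{proof}

\begin{rem}
The theorem characterizes Henselian rings. Suppose that every essentially \'etale local $B$-algebra with residue field $k$ has a Noether normalization. Such an algebra has $d=r=0$, so it is finite and free of rank one over $B$. Thus $B$ is Henselian by \hensel. Remark \ref{smoothex} gives a failure with smooth, geometrically connected fibers.
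\end{rem}

\begin{cor}
\label{dvrcor}
Let $R$ be a local domain essentially of finite type over a Henselian discrete valuation ring, or over a complete Noetherian local ring of dimension at most one. Then $R$ is finite over a regular local subring.
\end{cor}
\begin{proof}
In the second case the image of the base in $R$ is a field or is finite over a complete discrete valuation ring \cite{Coh46}. So we may assume that the base is a field or a Henselian discrete valuation ring. If a uniformizer becomes zero or a unit in $R$, we replace the base by its residue field or its fraction field. The structure map is now flat and local, and Theorem \ref{henselthm} and Remark \ref{injective} apply.
\end{proof}

\begin{rem}
Let $R$ be a local domain of mixed characteristic, essentially of finite type over $\ZZ_p$. Then the absolute integral closure of $R$ is that of $(\ZZ_p)_{r,d}$, so up to isomorphism it depends only on $p$, $r$ and $d$. If $R$ is Cohen--Macaulay, for instance a ramified regular local ring, then it is finite and free over the unramified regular local ring $(\ZZ_p)_{r,d}$.
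\end{rem}

\section{The normalization over the integers}
Over a base that is not Henselian, the hypothesis of Theorem \ref{nakayama} becomes a Diophantine condition. In this section we verify it over number rings.

Let $K$ be a number field and $B$ its local ring at a finite place, with uniformizer $\pi$ and residue field $k$. Denote the completions by $\hat B$ and $\hat K$. We call a local domain $R$ \emph{admissible} if it dominates $B$, it is essentially of finite type over $B$, and $K$ is algebraically closed in $\Frac(R)$. Define $d$ and $r$ as in Section 3. An admissible ring is catenary of dimension $d+1$. By the dimension formula, its fraction field has transcendence degree $d+r$ over $K$.

We need the following special case of \cite[Th\'eor\`eme 1.3]{MB89}.

\begin{thm}[Moret-Bailly]
\label{mb}
Let $Y$ be a smooth, geometrically irreducible variety over $K$, and let $\Theta\subset Y(\hat K)$ be a nonempty subset which is open in the $\pi$-adic topology. Then there are a finite extension $K'/K$, in which the given place splits completely, and a point $y\in Y(K')$ such that $\sigma(y)\in\Theta$ for each of the $[K':K]$ embeddings $\sigma\colon K'\to\hat K$ over $K$.
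\end{thm}

We begin with relative curves. The use of symmetric powers to approximate a local divisor by a global one is familiar from the theory of Skolem problems \cite{Rum86,MB89,GMP95}. Here the global divisor must also be cut out by one equation at a possibly singular point. A degree count will ensure this.

\begin{prop}
\label{curve}
Let $R$ be admissible with $d=1$ and $r=0$, and let $z\in R$ be a parameter of $R/\pi R$. Then there are $c\ge1$ and $h\in R$ with $h\equiv z^c \bmod \pi$ such that $R/hR$ is finite over $B$.
\end{prop}
\begin{proof}
Write $R=P_{\fx}$, where $P\subset R$ is a finitely generated $B$-algebra containing $z$ and $\fx$ is a maximal ideal. Then $C=\spec(P[1/\pi])$ is a geometrically integral curve over $K$. Hence $P'=P\otimes_B\hat B$ is a domain. Let $R'$ be its localization at $\fx P'$, so that $R'/\pi R'=R/\pi R$.

Let $\KK$ be an algebraic closure of $\hat K$. Let $U\subset C(\KK)$ be the set of points that map $P$ into the valuation ring of $\KK$ and $\fx$ into its maximal ideal.

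\emph{Step 1: Counting zeros in $U$.} Let $h\in P'$ satisfy $h\equiv z^c\bmod\pi$ for some $c\ge1$. By \hensel, the ring $R'/hR'$ is finite over $\hat B$ and is a direct factor of $P'/hP'$. It follows that
\[
D(h)=\spec\bigl((R'/hR')[1/\pi]\bigr)
\]
is the part of the zero scheme of $h$ on $C_{\hat K}$ that is supported in $U$.

The degree of $D(h)$ is the rank of $R'/hR'$ over $\hat B$. Since $h$ is a nonzerodivisor, this rank is the Euler characteristic of the Koszul complex of $(\pi,h)$ on $R'$, with lengths taken over $\hat B$. Since $\pi$ is a nonzerodivisor, it is also the Euler characteristic of the Koszul complex of $z^c$ on $R/\pi R$. Therefore
\begin{equation}
\label{degree}
\deg D(h)=c\,\delta,\qquad\text{where }\delta=[P/\fx:k]\cdot e(z;R/\pi R)>0
\end{equation}
and $e$ denotes the multiplicity.

\emph{Step 2: Divisors near $D(z)$.} After subtracting an element of $\pi B$ from $z$, we may assume that $z$ does not vanish at the finitely many singular points of $C$. Let $Y$ be the $\delta$-th symmetric power of the smooth locus of $C$. It is smooth and geometrically irreducible, and it parametrizes effective divisors of degree $\delta$. In particular, $D(z)\in Y(\hat K)$.

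Choose $p_1,\dots,p_\delta\in P$ whose images form a $\hat K$-basis of $\Gamma(D(z),\cO_{D(z)})$. For $D$ in a Zariski neighborhood of $D(z)$ in $Y_{\hat K}$, they form a basis of $\Gamma(D,\cO_D)$. There we can write
\[
z|_D=\sum_i\lambda_i(D)\,p_i|_D,
\]
where the $\lambda_i$ are regular functions vanishing at $D(z)$. Let $\Theta$ be the set of $\hat K$-points $D$ of this neighborhood that are supported in $U$ and satisfy $\lambda_i(D)\in\pi\hat B$ for all $i$.

The set $\Theta$ contains $D(z)$, and it is open. Indeed, the condition on the support can be read off from finitely many characteristic polynomials on $\Gamma(D,\cO_D)$. Those of algebra generators of $P$ must have coefficients in $\hat B$, and those of generators of $\fx$ must have nonleading coefficients in $\pi\hat B$. For $D\in\Theta$, the element
\[
z_D=z-\sum_i\lambda_i(D)\,p_i\in P'
\]
vanishes on the scheme $D$ and is congruent to $z$ modulo $\pi$.

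\emph{Step 3: A global equation.} Let $D'\in Y(K')$ be given by Theorem \ref{mb}, and put $c=[K':K]$. Let $\Delta$ be the pushforward of $D'$ to the smooth locus of $C$. Then $\Delta_{\hat K}=\sum_\sigma\sigma(D')$ has degree $c\delta$ and is supported in $U$.

Let $J$ be the kernel of $P\to\Gamma(\Delta,\cO_\Delta)$. By flatness, $JP'$ consists of the elements of $P'$ that vanish on $\Delta_{\hat K}$, so it contains $\prod_\sigma z_{\sigma(D')}$. Since $JP'=J+\pi JP'$, there is an element $h\in J$ with $h\equiv z^c\bmod\pi$. Now $\Delta_{\hat K}$ is a closed subscheme of $D(h)$, and the two have the same degree by \eqref{degree}. Hence $D(h)=\Delta_{\hat K}$.

\emph{Step 4: Finiteness.} It is enough to show that $R/\fq$ is finite over $B$ for each minimal prime $\fq$ of $hR$. Such a prime has height one, and $(\pi,h)R$ has height two. So $\pi\notin\fq$, and $\fq$ is a closed point of $C$. Let $K_1$ be its residue field.

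Some valuation ring of $K_1$ dominates $R/\fq$, so one of the $\KK$-points above $\fq$ lies in $U$. That point belongs to $D(h)=\Delta_{\hat K}$, and thus $\fq\in\Delta$. Consequently \emph{all} $\KK$-points above $\fq$ lie in $U$. This means that $R/\fq$ is contained in every valuation ring of $K_1$ dominating $B$. Hence it is contained in the integral closure of $B$ in $K_1$, which is a finite $B$-module.
\end{proof}

To pass to higher dimension, we cut by hypersurfaces that are prescribed modulo $\pi$ and general on the generic fiber.

\begin{prop}
\label{arithparam}
Let $R$ be admissible with $r=0$, and let $z_1,\dots,z_d\in R$ be a system of parameters of $R/\pi R$. Then there are $h_1,\dots,h_d\in R$, with $h_i$ congruent modulo $\pi$ to a positive power of $z_i$, such that $R/(h_1,\dots,h_d)$ is finite over $B$.
\end{prop}
\begin{proof}
If $d=0$, then $\Frac(R)=K$ and $R=B$. The case $d=1$ is Proposition \ref{curve}. Let $d\ge2$, and write $R$ as a localization of $P=B[p_1,\dots,p_m]\subset R$ with $p_1=z_1$. The variety $X=\spec(P[1/\pi])\subset\Aff^m_K$ is geometrically integral of dimension $d$. By Bertini's theorem \cite[Th\'eor\`eme I.6.3]{Jou83}, the zero locus in $X$ of
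\[
h_1=b_0+b_1p_1+\dots+b_mp_m
\]
is geometrically irreducible for $(b_0,\dots,b_m)$ in a dense open subset of $\Aff^{m+1}_K$. The tuples with $b_1\in1+\pi B$ and $b_i\in\pi B$ for $i\ne1$ are Zariski dense. So we may also require $h_1\equiv z_1\bmod\pi$.

A minimal prime $\fq$ of $h_1R$ satisfies $\dim R/\fq=d$, whereas $\dim R/(\pi,h_1)=d-1$. Hence $\pi\notin\fq$, and $\fq$ is the generic point of the hyperplane section of $X$. It follows that $\bar R=(R/h_1R)_{\mathrm{red}}$ is an admissible domain, and $z_2,\dots,z_d$ is a system of parameters of $\bar R/\pi\bar R$.

Apply the induction hypothesis to $\bar R$, and lift the resulting elements to $h_2,\dots,h_d\in R$, preserving the congruences. The Noetherian ring $R/(h_1,\dots,h_d)$ is finite over $B$ modulo a nilpotent ideal, and is therefore finite over $B$.
\end{proof}

\begin{thm}
\label{ariththm}
Every admissible ring $R$ has a Noether normalization over $B$.
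\end{thm}
\begin{proof}
Take $R_1$ and $z_1,\dots,z_{d+r}$ as in Lemma \ref{closedpoint}. The ring $R_1$ is admissible and has finite residue field, so Proposition \ref{arithparam} gives elements $h_1,\dots,h_{d+r}\in R_1$. By Theorem \ref{nakayama} there is a normalizing sequence of the form $t_i=e_ih_i^{a_i}$. It satisfies the hypothesis of Lemma \ref{closedpoint} (2).
\end{proof}

\begin{cor}
\label{zcor}
Every normal local domain $R$ essentially of finite type over $\ZZ$ is finite over a regular local subring.
\end{cor}
\begin{proof}
If $R$ contains a field, apply Theorem \ref{henselthm} over the prime field. Otherwise $R$ has characteristic zero and positive residue characteristic. The algebraic closure $K$ of $\QQ$ in $\Frac(R)$ is a number field, and $R$ contains its ring of integers by normality. Thus $R$ dominates the local ring $B$ of $K$ at a finite place and is admissible over $B$, so Theorem \ref{ariththm} applies. In both cases we conclude by Remark \ref{injective}.
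\end{proof}

\begin{ex}
Normality cannot be dropped. The field $K=\QQ(\sqrt[3]{2})$ has two primes above $5$. Let $\fp$ be the one with residue field $\FF_{25}$, and let $R$ be the localization of the order $\ZZ+\fp$ at $\fp$. Then $R$ has residue field $\FF_5$, and its normalization is $\cO_{K,\fp}\neq R$. A regular subring over which $R$ is finite cannot have fraction field $K$, so it would be $\ZZ_{(5)}$. But $\cO_{K,\fp}$ is not integral over $\ZZ_{(5)}$.
\end{ex}

\section{Rings without a normalization}
In this section we prove Theorem \ref{introex}. A regular subring need not contain the given base ring, so in each example we must control all subfields of finite index in the fraction field.

Suppose that a normal local domain $R$ is finite over a regular subring $A$. Then $A$ is local and factorial, $\dim A=\dim R$, and $A=R\cap\Frac(A)$. We use these facts without further comment.

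\subsection*{An example over a complete local ring}
The first example is a singular point on a model of an elliptic curve. It lies over a point of the closed fiber that has no multiple lifting to a section.

\begin{con}
\label{elliptic}
Let $S=\CC[[a,b]]$ and $K=\Frac(S)$. Let $V=S_{(b)}$, a discrete valuation ring with uniformizer $\pi=b$ and residue field $\kappa=\CC((a))$. Put $s=b/a$, and consider the elliptic curve
\[
y^2=x^3+x+s
\]
over $\CC[s]_{(s)}\subset V$. Let $E_0$ be its closed fiber, and let $\cE$ be its base change to $V$. The $j$-invariant is not constant, so the group of $\CC(s)$-points is finitely generated by the Lang--N\'eron theorem \cite{LN59}. Its image $H$ in $E_0(\CC)$ is countable. Choose $\xi\in E_0(\CC)\subset\cE(\kappa)$ such that $n\xi\notin H$ for all $n\ge1$.

Let $L$ be the function field of $\cE$, and let $\pi,u$ be a regular system of parameters of $\cO_{\cE,\xi}$. Define
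\[
v=\frac{\pi^2}{u},\qquad w=\frac{\pi^2}{u-\pi},\qquad R=\cO_{\cE,\xi}[v,w]_{(\pi,u,v,w)}\subset L.
\]
\end{con}

\begin{lem}
\label{ellipticlemma}
In Construction \ref{elliptic}, the following hold.
\begin{enumerate}
\item No positive multiple of $\xi$ lies in the image of $\cE(V)\to\cE(\kappa)$.
\item $R$ is a two-dimensional normal local domain dominating $\cO_{\cE,\xi}$. The ring $R/\pi R$ is reduced, and $R$ is not Gorenstein.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The ring $S'=S[s]_{(a,s)}$ is regular and contains $\CC[s]_{(s)}$. It satisfies
\[
S'_{(s)}=V,\qquad S'/(s)=\CC[[a]],\qquad S'/(a)=\CC[s]_{(s)}.
\]
A rational section of an abelian scheme over a regular scheme is defined everywhere \cite[Section 8.4, Corollary 6]{BLR90}. So every $Q\in\cE(V)$ extends over $S'$. Suppose that $Q$ reduces to $n\xi$. Then its restriction to $S'/(s)$ is the constant section $n\xi$, and its value at the closed point is $n\xi$. Restricting to $S'/(a)$ shows that this value lies in $H$, contrary to the choice of $\xi$.

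(2) Let $P=V[u,v,w]\subset K(u)$. The relations
\[
uv=\pi^2,\qquad uw=\pi w+\pi^2,\qquad vw=\pi(w-v)
\]
show that $P$ is spanned over $V$ by $1$ and the positive powers of $u$, $v$ and $w$. These are linearly independent by the uniqueness of partial fractions. Hence
\[
P/\pi P=\kappa[u,v,w]/(uv,uw,vw).
\]
This ring is reduced and $P[1/\pi]$ is a localization of $K[u]$, so $P$ is normal. The quotient of $P$ by the regular sequence $\pi,\,u+v+w$ is $\kappa[u,v]/(u,v)^2$, which is not Gorenstein.

The map $V[u]_{(\pi,u)}\to\cO_{\cE,\xi}$ is essentially \'etale and is an isomorphism on residue fields. By flatness, $\cO_{\cE,\xi}\otimes_{V[u]}P=\cO_{\cE,\xi}[v,w]$. Thus $R$ is an essentially \'etale local extension of $P_{(\pi,u,v,w)}$, and it inherits the stated properties.
\end{proof}

\begin{thm}
\label{completeex}
The ring $R$ of Construction \ref{elliptic} is essentially of finite type over $\CC[[a,b]]$, and it is not finite over any regular subring.
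\end{thm}
\begin{proof}
The first assertion holds by construction. Suppose that $R$ is finite over a regular subring $A$, with fraction field $F$.

We first show that $K_0=K\cap F$ has finite index in $K$. Let $N$ be a Galois closure of $L/F$, with group $G$. Let $K_N$ be the algebraic closure of $K$ in $N$. An element of $N^\times$ that has a $2^n$-th root in $N$ for every $n$ has trivial divisor in the function field $N/K$, so it lies in $K_N$. The elements of $1+(a,b)S$ have this property, and they generate the field $K$. Hence $\sigma(K)\subset K_N$ for all $\sigma\in G$, and $K_N$ is stable under $G$. Since $K$ is algebraically closed in $L$, we get $K_N^G=K_N\cap F=K_0$. So $[K:K_0]$ is finite.

The compositum $KF\subset L$ is a function field in one variable over $K$, of genus zero or one.

\emph{Genus zero.} Choose a valuation ring $W$ of an algebraic closure $\bar L$ that dominates $R$. Let $\tau_1,\dots,\tau_n\colon L\to\bar L$ be the embeddings over $KF$. Each $\tau_i(R)$ is integral over $A$, so it lies in $W$. The preimage in $R$ of the maximal ideal of $W$ lies over the maximal ideal of $A$. Since $R$ is local, $\tau_i\colon R\to W$ is therefore a local homomorphism.

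The corresponding points $Q_i\in\cE(W)=\cE(\bar L)$ thus all reduce to $\xi$. Their sum $Q$ is invariant under $\Aut(\bar L/KF)$, so it lies in $\cE(KF)$. Every map from a curve of genus zero to an elliptic curve is constant, and hence $Q\in\cE(K)=\cE(V)$. As $Q$ reduces to $n\xi$, this contradicts Lemma \ref{ellipticlemma} (1).

\emph{Genus one.} We compute the different of $R$ over $A$. For a height one prime $\fp\subset R$, let $v_{\fp}$ be its valuation and $e_{\fp}$ its ramification index over $A$. All residue characteristics are zero, so the different has order $e_{\fp}-1$ at $\fp$.

If $\pi\notin\fp$, then $R_{\fp}$ contains $K$. The extension $L/KF$ is unramified at all such places by the Riemann--Hurwitz formula. The same holds for $KF/F$, which is obtained by the finite extension of constants $K/K_0$. So $e_{\fp}=1$.

Choose $0\ne\pi_0\in K_0\cap\pi V$. Then $\pi_0\in A$, and a prime of $R$ contains $\pi_0$ exactly when it contains $\pi$. Let $f\in A$ be the product of the distinct prime factors of $\pi_0$. If $\pi\in\fp$, then $v_{\fp}(f)=e_{\fp}$, and $v_{\fp}(\pi)=1$ because $R/\pi R$ is reduced. Altogether,
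\[
e_{\fp}-1=v_{\fp}(f/\pi)\qquad\text{for every height one prime }\fp\subset R.
\]
The inverse different is a divisorial fractional ideal isomorphic to $\Hom_A(R,A)$, and we have just shown that it is principal. Since $R$ is Cohen--Macaulay with canonical module $\Hom_A(R,A)$, it is Gorenstein. This contradicts Lemma \ref{ellipticlemma} (2).
\end{proof}

\begin{rem}
\label{smoothex}
The genus zero argument also applies to $\cO_{\cE,\xi}$. It shows that this ring has no Noether normalization over $V$. Hence Theorem \ref{ariththm} does not extend to arbitrary discrete valuation rings. By Corollary \ref{dvrcor}, the dimension of the complete base in Theorem \ref{completeex} is as small as possible.
\end{rem}

\subsection*{An $F$-finite example}
The second example is an ind-\'etale extension of a rational double point. We adjoin enough roots of units to make the coordinates recognizable from the fraction field.

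\begin{con}
\label{kummer}
Let $k$ be an algebraic closure of $\FF_p$. Let $m\ge2$ be prime to $p$, and put
\[
R_0=\bigl(k[x,y,z]/(xy-z^m)\bigr)_{(x,y,z)},\qquad L_0=\Frac(R_0)=k(x,z).
\]
Choose $c\in k\setminus\{0,1\}$ and four distinct primes $\ell_1,\dots,\ell_4$ different from $p$. Set
\[
f_1=1+x,\qquad f_2=1+cx,\qquad f_3=1+z,\qquad f_4=1+cz.
\]
Let $R_n$ be the localization of $R_0[W_1,\dots,W_4]/(W_i^{\ell_i^n}-f_i)$ at the maximal ideal generated by $x,y,z$ and the $W_i-1$. Define $R=\varinjlim R_n$ along the maps $W_i\mapsto W_i^{\ell_i}$.
\end{con}

The transition maps are local and essentially \'etale, and all residue fields equal $k$. By \cite[Chapitre 0, Lemme 10.3.1.3]{EGAIII}, the ring $R$ is Noetherian. It is a normal local domain with the same completion as $R_0$. The relative Frobenius of an ind-\'etale map is an isomorphism, so $R$ is $F$-finite. Its fraction field $L$ is generated over $L_0$ by the $\ell_i$-power roots of the $f_i$.

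\begin{lem}
\label{divisible}
Let $N/L$ be a finite extension, and fix $i$. If $g\in N^\times$ has an $\ell_i^n$-th root in $N$ for every $n$, then $g^\alpha\in k^\times f_i^\beta$ for some integers $\alpha\neq0$ and $\beta$.
\end{lem}
\begin{proof}
Write $\ell=\ell_i$ and $f=f_i$. Choose a finite extension $N_0/L_0$ inside $N$ with $g\in N_0$ and $N=N_0L$. Since $N_0$ contains $k$, the field $N$ is the compositum of the abelian pro-$\ell_j$ extensions $N_0(f_j^{1/\ell_j^\infty})$ of $N_0$. The primes $\ell_j$ are distinct. Hence, for each $n$, the $\ell$-extension $N_0(g^{1/\ell^n})$ lies in $N_0(f^{1/\ell^{n'}})$ for some $n'\ge n$. Kummer theory gives
\begin{equation}
\label{kummereq}
g^{\ell^{n'-n}}\in f^{\ZZ}\cdot(N_0^\times)^{\ell^{n'}}.
\end{equation}

Take a normal projective model of $N_0$ over $k$, and fix a prime divisor on it whose valuation $\mu$ satisfies $\mu(f)\neq0$. Let $\nu$ be the valuation of any prime divisor. The homomorphism $\phi=\mu(f)\nu-\nu(f)\mu$ from $N_0^\times$ to $\ZZ$ kills $f$. By \eqref{kummereq}, $\phi(g)$ is divisible by $\ell^n$ for all $n$, so it is zero. Thus $g^{\mu(f)}f^{-\mu(g)}$ has trivial divisor and lies in $k^\times$.
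\end{proof}

\begin{thm}
\label{ffiniteex}
The two-dimensional normal $F$-finite local domain $R$ of Construction \ref{kummer} is not finite over any regular subring.
\end{thm}
\begin{proof}
Suppose that $R$ is finite over a regular subring $A$, with fraction field $F$. Let $N$ be a normal closure of $L/F$, and let $\sigma$ be an element of the finite group $G=\Aut(N/F)$. Then $\sigma$ preserves $k$. It acts trivially on $k$, because $\Aut(k)=\hat\ZZ$ is torsion-free.

The group $N^\times/k^\times$ is torsion-free. By Lemma \ref{divisible}, applied to $\sigma(f_i)$, the class of $f_i$ is an eigenvector of $\sigma$ in $(N^\times/k^\times)\otimes\QQ$. The eigenvalue is a rational root of unity, so
\[
\sigma(f_i)\in k^\times f_i^{\pm1}\qquad\text{for }i=1,\dots,4.
\]
The case $i=1$ shows that $\sigma$ preserves $k(x)$. The cases $i=1,2$ show that the induced automorphism of $\PP^1_k$ preserves the sets $\{-1,\infty\}$ and $\{-1/c,\infty\}$. It therefore fixes three points, and $\sigma(x)=x$. In the same way $\sigma(z)=z$.

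Thus $L_0$ lies in $N^G$, which is purely inseparable over $F$. For some power $q$ of $p$ we get $x^q,y^q,z^q\in R\cap F=A$. The only prime of $R$ containing $x$ and $y$ is the maximal ideal. By lying over, $x^q$ and $y^q$ are coprime in the two-dimensional factorial ring $A$. Since $x^qy^q=(z^q)^m$, we have $x^q=eg^m$ with $e\in A^\times$ and $g\in A$.

Choose integers $\alpha,\beta$ with $\alpha q+\beta m=1$, and put $h=g^\alpha x^\beta\in L$. Then $x=e^\alpha h^m$. As $R$ is normal, $h$ lies in $R$, and it is not a unit. So $x$ lies in the square of the maximal ideal of $R$. This is false, because the completion of $R$ is $k[[x,y,z]]/(xy-z^m)$.
\end{proof}

\end{document}
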